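\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbin{\natural}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}

\title[Coarse universality for surface mapping class groups]
{Coarse universality and asymptotic dimension for infinite-type surface mapping class groups}
\author{Claude}
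\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an infinite-type surface with a non-displaceable subsurface and with infinitely many ends other than punctures. We show that if $\Map(S)$ is locally bounded, then every metric space of bounded geometry coarsely embeds into $\Map(S)$; when $S$ has finite positive genus, so does every separable metric space. In particular, neither these groups nor the ray graph of the plane minus a Cantor set coarsely embed into a uniformly convex Banach space. We also prove, for any infinite-type $S$, that $\asdim G=\infty$ for every group $\PMap_c(S)\le G\le\Map(S)$ with a non-displaceable subsurface. This removes the remaining hypotheses from a theorem of Kopreski--Shaji.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $S$ is a connected, oriented, infinite-type surface without boundary, and subgroups $G\le\Map(S)$ carry Rosendal's coarse structure. We call a compact subsurface \emph{non-displaceable by $G$} if it meets its image under every homeomorphism representing an element of $G$; we omit $G$ when $G=\Map(S)$. A \emph{puncture} is an isolated planar end. A metric space has \emph{bounded geometry} if, for each $R$, its $R$-balls have uniformly bounded cardinality.

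\begin{theorem}\label{thm:univ}
Suppose that $S$ has a non-displaceable subsurface and infinitely many ends that are not punctures, and that $\Map(S)$ is locally bounded.
\begin{enumerate}
\item Every metric space of bounded geometry coarsely embeds into $\Map(S)$.
\item If $S$ has finite positive genus, then every separable metric space coarsely embeds into $\Map(S)$.
\end{enumerate}
\end{theorem}

Kopreski--Shaji \cite[Thm.~1.2]{ks} proved that these groups have infinite asymptotic dimension, answering a question of Grant--Rafi--Verberne \cite{grv}. That conclusion already follows from Theorem~\ref{thm:univ} applied to the spaces $\Z^n$. We may instead apply it to Lafforgue's expanders \cite{lafforgue}, which coarsely embed into no uniformly convex Banach space. The plane minus a Cantor set satisfies our hypotheses, and its mapping class group is quasi-isometric to its loop graph, hence to its ray graph \cite{mannrafi,sc,bavard}. This gives:

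\begin{corollary}\label{cor:hilbert}
For $S$ as in Theorem~\ref{thm:univ}, the group $\Map(S)$ coarsely contains every finitely generated group, and it does not coarsely embed into Hilbert space or any other uniformly convex Banach space. The same holds for the ray graph of the plane minus a Cantor set.
\end{corollary}

By contrast, no locally compact second countable group coarsely contains every finitely generated group \cite{td}.

The theorem of Kopreski--Shaji concerns Polish groups $\PMap_c(S)\le G\le \Map(S)$ with a non-displaceable subsurface, where $\PMap_c(S)$ is the group of compactly supported classes. It requires that $G$ be boundedly generated, or else be locally bounded and equal to one of $\overline{\PMap_c(S)}$, $\PMap(S)$ and $\Map(S)$. Our second result needs neither alternative, and does not need $G$ to be Polish.

\begin{theorem}\label{thm:asdim}
Let $\PMap_c(S)\le G\le\Map(S)$. If some compact subsurface is non-displaceable by $G$, then $\asdim G=\infty$.
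\end{theorem}

The closest earlier embedding theorems concern flats and cubes. For stable $S$ with $\Map(S)$ boundedly generated, Grant--Rafi--Verberne embed an infinite Hamming cube whenever there is an essential shift \cite{grv}. Bar-Natan--Qing--Rafi \cite{bqr} and Bar-Natan--Verberne \cite{bv} together show that such a $\Map(S)$ is hyperbolic or has infinite coarse rank. Flats and Hamming cubes coarsely embed into Hilbert space, so these results do not yield Corollary~\ref{cor:hilbert}. See \cite{bg} for a local form of universality in curve graphs.

The embeddings of Theorem~\ref{thm:univ} cannot in general be quasi-isometric, since the ray graph is hyperbolic \cite{bavard}. The hypothesis on ends excludes only countably many surfaces. We do not know whether the conclusion holds for them.

\subsection{Outline}

Section~\ref{sec:prelim} collects definitions and the results that we quote. In Section~\ref{sec:spines} we encode mapping classes by systems of arcs called \emph{spines}. We bound their distance in $\Map(S)$ from above by counting elementary moves, and from below by distance in an arc graph. Section~\ref{sec:graphs} contains the main construction, which realizes any connected graph of bounded degree by spines and proves Theorem~\ref{thm:univ} in genus $0$ and $\infty$. Section~\ref{sec:genus} treats finite positive genus. Section~\ref{sec:asdim}, which depends only on Section~\ref{sec:prelim}, proves Theorem~\ref{thm:asdim}.

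\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse structure}

We follow \cite{rosendal}. Give $G\le\Map(S)$ the subspace topology. For a compact subsurface $\Delta$, let $\nu_\Delta\le G$ consist of the classes with a representative that is the identity on $\Delta$. These subgroups are open, have countable index, and form a neighborhood basis at the identity.

A subset of $G$ is \emph{bounded} if it has finite diameter in every continuous left-invariant pseudometric. Finite sets are bounded, as are inverses, finite unions and products of bounded sets. The group $G$ is \emph{locally bounded} if some $\nu_\Delta$ is bounded.

\begin{lemma}[{cf.\ \cite[Prop.~2.15]{rosendal}}]\label{lem:crit}
If $A\subset G$ is bounded and $\Delta$ is compact, then $A\subset(F\nu_\Delta)^n$ for some finite $F\subset G$ and some $n$.
\end{lemma}

\begin{proof}
Choose $z_1,z_2,\dots$ that generate $G$ together with $\nu_\Delta$. Give $z_i^{\pm1}$ weight $i$ and the elements of $\nu_\Delta$ weight $0$. The resulting word length is continuous, so it is bounded on $A$.
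\end{proof}

\begin{definition}\label{def:embedding}
A map $x\mapsto g_x$ from a metric space $X$ to $G$ is a \emph{coarse embedding} if
\begin{enumerate}[label=(\roman*)]
\item for every $R$, the set $\{g_x^{-1}g_y: d(x,y)\le R\}$ is bounded; and
\item for every bounded $A\subset G$, the set $\{d(x,y): g_x^{-1}g_y\in A\}$ is bounded.
\end{enumerate}
\end{definition}

For the vertex set of a connected graph it suffices to check (i) with $R=1$. The following reduction is well known.

\begin{lemma}\label{lem:cubic}
Every metric space $X$ of bounded geometry coarsely embeds into a connected graph of degree at most $3$.
\end{lemma}

\begin{proof}
For each $R\in\N$, the pairs of distinct points at distance at most $R$ form a graph of bounded degree, which is a finite union of matchings. List all these matchings as $M_1,M_2,\dots$. On $X\times\{0,1,2,\dots\}$, join $(x,i)$ to $(x,i+1)$, and join $(x,i)$ to $(y,i)$ when $\{x,y\}\in M_i$. Then $x\mapsto(x,0)$ is a coarse embedding.
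\end{proof}

We use the asymptotic dimension of coarse spaces \cite[Ch.~9]{roe}. It agrees with the metric notion when $G$ is locally bounded.

\begin{definition}\label{def:asdim}
We have $\asdim G<d$ if, for every bounded $A\subset G$, there are a bounded $A'\subset G$ and a coloring of $G$ by $d$ colors with the following property. Whenever $g_0,\dots,g_k$ have the same color and $g_i^{-1}g_{i+1}\in A$ for all $i$, we have $g_0^{-1}g_k\in A'$.
\end{definition}

\begin{theorem}[Hex theorem, \cite{gale}]\label{thm:hex}
If $\{0,\dots,p\}^d$ is colored with $d$ colors, then two opposite faces are joined by a monochromatic sequence whose steps have $\ell^\infty$-length at most $1$.
\end{theorem}

\subsection{Branches and ends}

A \emph{branch} of $S$ is a connected subsurface, closed as a subset, whose boundary is one circle. By the classification of surfaces \cite{richards}, a branch is determined up to homeomorphism by its genus and by its end space together with the subspace of non-planar ends. We write $\bs$ for boundary connected sum.

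Every end that is not a puncture has at least one of three \emph{types}: it is non-planar, or it is a limit of punctures, or it has a neighborhood in the end space that is a Cantor set of planar ends. To these types we associate a surface $P$: respectively a one-holed torus, a punctured disk, and a disk minus a Cantor set. The classification gives
\begin{equation}\label{eq:absorb}
Y\bs P\cong Y\quad\text{for every branch $Y$ with an end of the corresponding type.}
\end{equation}

\subsection{Curve graphs}

Let $W$ be a compact connected oriented surface with $\chi(W)\le-3$. Let $\cc W$ be its curve graph, which is hyperbolic \cite{mm1}, and let $\PMap(W)$ be the pure mapping class group of its interior, with a word metric. Fix an orbit map $\pi:\PMap(W)\to\cc W$. It is coarsely surjective.

The first statement below combines theorems of Gabai \cite{gabai} and Rafi--Schleimer \cite{rs}. It is due in this form to Kopreski \cite{kop}; see also \cite[\S3.3]{ks}.

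\begin{theorem}\label{thm:cube}
For each $d$, the cube $[0,1]^d$ embeds topologically in the Gromov boundary $\partial\cc W$ whenever $-\chi(W)$ is sufficiently large.
\end{theorem}

\begin{theorem}[{\cite[Thm.~3.2]{bm}}]\label{thm:centroid}
There is a Lipschitz map $\kappa:\PMap(W)^3\to\PMap(W)$ such that $\pi\kappa(a,b,c)$ is uniformly close to all three sides of a geodesic triangle with vertices $\pi a,\pi b,\pi c$.
\end{theorem}

\section{Spines and slides}\label{sec:spines}

In Sections~\ref{sec:spines}--\ref{sec:genus} we assume the hypotheses of Theorem~\ref{thm:univ} and take $G=\Map(S)$.

\subsection{Choosing a subsurface}

\begin{lemma}\label{lem:delta}
There are a compact connected subsurface $\Delta$, whose complement consists of the interiors of non-compact branches $H_0,\dots,H_b$ with $b\ge4$, and one of the three surfaces $P$, such that:
\begin{enumerate}[label=(\roman*)]
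\item $\Delta$ is non-displaceable, $\nu_\Delta$ is bounded, and $\Delta$ has the same genus as $S$ if the latter is finite;
\item $H_0\cong Y\bs Y'$, where $Y\bs P\cong Y$ and $Y'\bs P\cong Y'$;
\item if $S$ has genus $0$ or $\infty$, then no translate of $\Delta$ lies in a branch all of whose ends are ends of $H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is preserved by enlargement. Choose a connected $\Delta_0$ satisfying (i) whose complementary components are branches. One of these branches contains infinitely many ends of a single type; let $P$ correspond to that type. Inside this branch choose disjoint branches $K_1,K_2$, each containing two such ends. We take them small enough that at least four ends lie outside $K_1\cup K_2$, including a non-planar end if the genus is infinite. By \eqref{eq:absorb}, both $K_i$ satisfy (ii).

Suppose that the genus is $0$ or $\infty$ and that, for both $i=1,2$, some translate $g_i\Delta_0$ lies in a branch $\Omega_i$ whose ends are ends of $K_i$. The surface $S\setminus\Omega_2$ has all the ends of $\Omega_1$, and in infinite genus it has a further non-planar end. So it contains a branch $\Omega_1'$ with the same ends and genus as $\Omega_1$. The complements of $\Omega_1$ and $\Omega_1'$ have the same ends, and both have the genus of $S$. Hence some homeomorphism $f$ of $S$ takes $\Omega_1$ to $\Omega_1'$. Then $g_2^{-1}fg_1$ displaces $\Delta_0$, a contradiction.

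Let $H_0$ be a $K_i$ for which there is no such translate; in finite positive genus take $H_0=K_1$. Enlarge $\Delta_0$ to a subsurface $\Delta$ having $H_0$ and at least four other non-compact branches as its complementary components.
\end{proof}

We call $H_1,\dots,H_b$ the \emph{holes}. Put $\partial_j=\partial H_j$, $\nu=\nu_\Delta$ and $S^\circ=\Delta\cup H_0$, so that $\partial S^\circ=\partial_1\cup\dots\cup\partial_b$.

Write $\Delta$ as a union of disjoint collars $T_j$ of the circles $\partial_j$, $1\le j\le b$, and $m$ disjoint bands $B_e=[-1,1]\times[0,1]$. The second coordinate of a band is its \emph{height}. Give $T_j$ coordinates $(\theta,\rho)\in\R/\Z\times[-1,3]$, the \emph{angle} and \emph{radius}, with $\partial_j=\{\rho=-1\}$. Suppose that $v=v_j$ ends of bands are attached to $T_j$. We attach them along intervals $J_\eps\times\{3\}$, indexed by the band ends $\eps$, which have length $1/(10v)$ and are centered at the multiples of $1/v$. At the end $\eps$, the height $\eta$ is attached at the angle $\theta_\eps(\eta)$, where $\theta_\eps:[0,1]\to J_\eps$ is an affine bijection.

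Let $\Gamma_s$ be the system of $m$ arcs, or \emph{edges}, that run along the bands at height $s$ and continue radially to $\partial S^\circ$. Put $\Gamma=\Gamma_{1/2}$.

\begin{definition}
A \emph{spine} is the image of $\Gamma$ under an embedding $\Delta\to S^\circ$ that is the identity on $\partial S^\circ$. Spines are taken up to isotopies that keep each endpoint in its interval $J_\eps\times\{-1\}$.
\end{definition}

The complement of such an embedding has the same ends and genus as $H_0$. So every spine is $g\Gamma$ for a homeomorphism $g$ that is the identity on the holes. Whenever we write a spine as $g\Gamma$, we take $g$ of this form. Since $\Delta$ is a regular neighborhood of $\Gamma\cup\partial S^\circ$, the spine determines the coset $g\nu$.

\subsection{Upper bounds}

Since $H_0\cong H_0\bs P$, there are branches $H_0=Y_0\supset Y_1\supset\cdots$, all homeomorphic to $H_0$, such that $Y_{n-1}$ is a pair of pants with $Y_n$ and a copy $P_n$ of $P$ attached. Take the union of $\Delta$ and all these pants, and delete the circles $\partial P_n$. The result is homeomorphic to $\Sigma\setminus Q$, where
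\[
\Sigma\cong\Delta\setminus\partial_0
\]
and $Q$ is an infinite closed discrete subset of the interior of $\Sigma$. Each point of $Q$ stands for one $P_n$. Any two such pairs $(\Sigma,Q)$ are homeomorphic relative to $\partial S^\circ$. We may therefore work in any convenient copy of $(\Sigma,Q)$ and regard $\Sigma\setminus Q$ as a subset of $S^\circ$.

\begin{definition}
Two spines in $\Sigma\setminus Q$ differ by a \emph{slide} if they agree except in one edge, and the two versions of that edge are disjoint and cobound a disk in $\Sigma$ together with subintervals of the two corresponding intervals $J_\eps$.
\end{definition}

The disk may contain any finite number of points of $Q$. The next bound does not depend on that number, and this is where the hypothesis on ends matters.

\begin{lemma}\label{lem:slide}
There is a bounded set $A_0\subset\Map(S)$ such that $g^{-1}h\in A_0$ whenever $g\Gamma$ and $h\Gamma$ differ by a slide.
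\end{lemma}

\begin{proof}
Cutting $S^\circ$ along a spine gives a copy of $H_0$. Consider a separating arc in this cut surface whose endpoints lie next to the two ends of one side of an edge $e$. It divides the cut surface into the \emph{load}, which contains that side of $e$, and the \emph{remainder}. Replacing $e$ by the arc gives a new spine. Call this a \emph{standard move} if the load is homeomorphic to $Y$ and the remainder to $Y'$.

Two standard moves from $\Gamma$ at the same side of the same edge differ by a homeomorphism of the cut surface that is the identity on its boundary, hence by an element of $\nu$. So there is a finite set $F$ such that $g^{-1}h\in\nu F\nu$ whenever a standard move takes $g\Gamma$ to $h\Gamma$.

Now consider a slide from $e$ to $e'$. Its load $Z$ is a boundary sum of a disk with finitely many copies of $P$. Its remainder is a boundary sum of some $Y_n$ with finitely many copies of $P$, so it is homeomorphic to $Y\bs Y'$. Choose an arc $e''$ in the remainder that cuts off a copy of $Y$ next to $e'$ and leaves a copy of $Y'$. The move from $e$ to $e''$ has load $Z\bs Y\cong Y$ and remainder $Y'$. The move from $e'$ to $e''$ has load $Y$ and remainder $Y'\bs Z\cong Y'$. Both moves are standard, so we may take $A_0=\nu F\nu F^{-1}\nu$.
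\end{proof}

\subsection{Lower bounds}

Let $\A$ be the arc graph of $S^\circ$. Its vertices are the isotopy classes of essential simple arcs with both endpoints on $\partial S^\circ$, and disjoint arcs are adjacent. The usual surgery gives $d_\A(a,a')\le i(a,a')+1$; see \cite{hpw}. Although $\Map(S)$ does not act on $\A$, we have the following.

\begin{lemma}\label{lem:lower}
Suppose that $S$ has genus $0$ or $\infty$. For every bounded $A\subset\Map(S)$ there is $N$ with the following property. If $g\Gamma$ and $h\Gamma$ are spines and $g^{-1}h\in A$, then $d_\A(ge,he)\le N$ for each edge $e$ of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mu\supset\partial\Delta$ be a multicurve that cuts $\Delta$ into pants and one-holed tori, all of whose curves separate $S$. For $f\in\Map(S)$, put $f\mu$ in minimal position with $\partial S^\circ$. A \emph{trace} of $f\mu$ is either an arc component of $f\mu\cap S^\circ$, or a curve of $f\mu$ in $S^\circ$ that separates two holes and is not parallel to $\partial S^\circ$.

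\emph{Every $f\mu$ has a trace.} Suppose not. After identifying isotopic curves, $f\mu\cup\partial S^\circ$ is a multicurve of separating curves, so its dual graph is a tree. As there is no trace, the circles $\partial_1,\dots,\partial_b$ all bound a single complementary region $Z\subset S^\circ$. The pants and one-holed tori of $f\Delta$ contain no non-peripheral separating curves, so they are also complementary regions. None of them is $Z$, because $b\ge4$. Hence $f\Delta$ lies in one of the branches cut off by $\partial Z$. This branch is a hole or is contained in $S^\circ$, contradicting Lemma~\ref{lem:delta}(i) or (iii) respectively.

\emph{Traces determine arcs.} Let $u$ be a closed trace, and let $u'$ be a simple arc or curve in $S^\circ$ meeting $u$ at most $C$ times. Either side $Z$ of $u$ in $S^\circ$ contains some $\partial_j$ and is not an annulus. The set $u'\cap Z$ has at most $C+1$ components, so some simple path in $Z$ from $\partial_j$ to $u$ crosses $u'$ at most $C+1$ times. Following this path, going around $u$ and returning gives an essential arc in $Z$ that meets $u'$ at most $3C+2$ times.

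In particular, for any trace $u$, the set $\A(u)$ of arcs disjoint from $u$ is non-empty and has diameter at most $2$. For a closed trace, this holds because both sides contain essential arcs. Applying the construction twice shows that if two traces $u,u'$ meet at most $C$ times, then $\A(u)$ and $\A(u')$ contain arcs meeting at most $9C+8$ times.

By Lemma~\ref{lem:crit} there are $n$ and $C$, depending only on $A$, and a sequence $g=f_0,\dots,f_n=h$ with $i(f_l\mu,f_{l+1}\mu)\le C$. Fix a trace $u$ of $\mu$. Since $g$ and $h$ preserve $S^\circ$, the curves $gu$ and $hu$ are traces of $g\mu$ and $h\mu$. Choosing a trace of each intermediate $f_l\mu$ bounds the distance from $g\A(u)$ to $h\A(u)$ in terms of $n$ and $C$. The lemma follows, since $g$ and $h$ act isometrically on $\A$.
\end{proof}

\section{Realizing graphs by spines}\label{sec:graphs}

\begin{theorem}\label{thm:spines}
Let $X$ be the vertex set of a connected graph of bounded degree. There are spines $\Gamma^x\subset\Sigma\setminus Q$, for $x\in X$, such that:
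\begin{enumerate}
\item if $d(x,y)=1$, then $\Gamma^x$ and $\Gamma^y$ are related by $m$ slides;
\item for every $N$ there is $D$ such that $d(x,y)\le D$ whenever an edge of $\Gamma^x$ and an edge of $\Gamma^y$ are within distance $N$ in $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:univ} in genus $0$ and $\infty$]
By Lemma~\ref{lem:cubic} it suffices to embed such an $X$. Write $\Gamma^x=g_x\Gamma$. Conditions (i) and (ii) of Definition~\ref{def:embedding} follow from Lemmas~\ref{lem:slide} and~\ref{lem:lower} respectively.
\end{proof}

To prove Theorem~\ref{thm:spines} we view $X$ at a rapidly increasing sequence of scales, as in a horoball over $X$. At each scale, every point gets a copy of $\Gamma$, drawn inside the copies that nearby points have at the next scale. The drawing spirals around every hole. This forces any disjoint arc to begin along one of those nearby copies. Bounding distance below by forced initial segments is an idea of Bavard \cite{bavard}. The main work is to keep the drawings of neighboring points disjoint, however many neighbors there are.

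\subsection{A template}

For a band end $\eps$ on $T_j$, put $\omega=1/(2v_j)$. The \emph{line} $\ell(\eps,\eta)$ is the spiral
\[
\rho\longmapsto(\theta_\eps(\eta)-\omega+\rho,\ \rho),\qquad 0\le\rho\le3 .
\]
The \emph{crossing} of $B_e$ at height $\eta$ is the following arc. It runs along $B_e$ at height $\eta$. At each end $\eps$ it continues radially to $\rho=2+\omega$, and then follows $\ell(\eps,\eta)$ to $\rho=0$. We call these two lines the lines of the crossing.

\begin{lemma}\label{lem:template}
There is an embedding $\iota:\Delta\to\Delta$ that is the identity on $\partial S^\circ$ and maps each $T_j$ into its own zone $\{\rho<0\}$, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item Each edge of $\iota(\Gamma_s)$ alternates between \emph{inner arcs}, which lie in the zones $\{\rho\le0\}$, and crossings. The heights of the crossings lie in $(0,1)$ and vary continuously with $s$.
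\item Each edge has a \emph{marked} crossing, and it crosses every band both before and after the marked crossing.
\item In the universal cover $\R\times[-1,3]$ of a collar, if an inner arc joins two lines, then an entire lift of some $J_\eps$ lies between their initial angles.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a simple closed curve in $\Delta$ that essentially intersects every edge of $\Gamma$ and the co-core of every band. A high pseudo-Anosov iterate of a non-peripheral curve will do. Let $\varphi$ be a high power of the twist about this curve, and put $\varphi(\Gamma)$ in minimal position with the co-cores. Each edge follows the curve for many laps, and marking a passage through a band in a middle lap gives (T2).

Isotope $\varphi(\Gamma)$ to be horizontal in the bands and radial where $\rho\ge0$. Then rotate the circle at radius $\rho\ge0$ by $\min(\rho-2-\omega,0)$, undoing the rotation within $-1\le\rho\le0$. Map $\Delta$ onto a thin neighborhood of the union of the resulting arcs and $\partial S^\circ$. This gives $\iota$ and (T1).

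By minimal position, the two ends of an inner arc as in (T3) lie in different lifts of the intervals $J_\eps-\omega$. These intervals alternate around the circle with the intervals $J_\eps$, which gives (T3).
\end{proof}

\subsection{Gates and lanes}

Fix $o\in X$. For subsets $U,V\subset X$, let $d(U,V)$ be the least distance between their points. We define integers $r_k,R_k,L_k$ for $k\ge0$ inductively, starting with $r_0=0$ and $R_0=1$.

The \emph{gates of level $k$} are the closed ball $O_k=B(o,r_k)$ and the singletons outside it. They form a partition $\U_k$ of $X$. Distinct gates $V,V'\in\U_k$ are \emph{adjacent} if $d(V,V')\le R_k$. A \emph{clique} is a set of pairwise adjacent gates. For adjacent $V,V'$ and any non-empty $U\subset X$,
\begin{equation}\label{eq:lip}
|d(V,U)-d(V',U)|\le R_k+2r_k .
\end{equation}

The adjacency graph has bounded degree, so we may color $\U_k$ with finitely many colors, adjacent gates receiving different colors. Assign disjoint closed subintervals of $(0,1)$ to the colors. Inside the interval of each color, assign disjoint non-degenerate closed intervals to the gates of that color. Let $s(V)$ be the midpoint of the interval of $V$. By the crossings and lines \emph{of $V$} we mean those of $\iota(\Gamma_{s(V)})$.

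Since $\iota$ is an embedding, compactness gives $\delta_k>0$ with the following two properties for gates of different colors. Their crossings of a common band have heights differing by at least $\delta_k$. Their lines meet a common radial segment at radii differing by at least $\delta_k$. Choose $L_k$, and define the next constants, by
\[
\delta_kL_k\ge R_k+2r_k,\qquad r_{k+1}=r_k+3L_k+1,\qquad R_{k+1}=R_k+4r_k+6L_k .
\]
Note that $L_k$ depends on the coloring at level $k$ but not on the coloring at level $k+1$. From \eqref{eq:lip} we obtain:

\begin{lemma}\label{lem:mono}
Let $V,V'\in\U_k$ be equal or adjacent. Let $t<t'$ be either the heights of crossings of one band by $V$ and $V'$ respectively, or radii at which lines of $V$ and $V'$ respectively meet one radial segment. Then $d(V,U)\le tL_k$ implies $d(V',U)\le t'L_k$. \qed
\end{lemma}

The \emph{lane} of $V$ in $B_e$ is the sub-band whose heights lie in the interval of $V$. Its \emph{core} is at height $s(V)$. The \emph{axis} at an end of the lane is the radial segment that continues the core into the collar. For finite $\sigma\subset\U_k$, let $N_k(\sigma)\subset\Delta$ be the union of the collars and all lanes of the gates in $\sigma$. Let $N_k$ be the union of the $N_k(\sigma)$.

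Going from either end of a lane towards its center, we place first a \emph{door} and then a \emph{post}. A door is a short transverse segment in the interior of the lane that crosses the core. A post is a point on the core. Between the two posts we fix a sub-rectangle of full width, the \emph{yard}. The \emph{middle part} of the lane is a sub-rectangle of full width, disjoint from the collars, that contains both doors and everything between them. Let $Q_k'\subset N_k$ consist of all posts and all endpoints of doors.

\subsection{Routes}

For $V\in\U_k$, we redraw the edges of $\iota(\Gamma_{s(V)})$ inside $N_{k+1}\setminus Q'_{k+1}$. The resulting arcs are the \emph{routes} of $V$. Inner arcs are left unchanged.

Consider a crossing of $B_e$ at height $\eta$. Finitely many $U\in\U_{k+1}$ satisfy $d(V,U)\le\eta L_k$, and the gate containing $V$ is among them. The \emph{exit lane} of the crossing is the highest of their lanes in $B_e$. At each end $\eps$ of $B_e$, follow the line $\ell(\eps,\eta)$ outwards from $\rho=0$, subject to two rules.
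\begin{itemize}
\item \emph{Exit.} When the line meets the axis of the exit lane at $\eps$ for the third time, leave the line. Run beside the axis into the lane, through the door and past the post, as far as the yard.
\item \emph{Detour.} Suppose that before exiting, the line meets at radius $\rho$ an axis of a lane of some $U\in\U_{k+1}$ with $d(V,U)\le\rho L_k$. Then run beside that axis, through the door, around the post and back through the door, and rejoin the line on the other side of the axis.
\end{itemize}

To position these arcs, fix for each lane an increasing function $w$ on $[0,3]$ with small positive values. An exit or detour at radius $\rho$ leaves the line at angular distance $w(\rho)$ before the axis, and keeps this distance from the axis and core. A detour also rounds the post and returns at distance $w(\rho)$. It does not reach the yard.

If the exit axis has angle $\theta\in J_\eps$, the exit occurs at radius $2+\omega+\theta-\theta_\eps(\eta)$. Hence the exits into a given lane are ordered across it in the same way as their heights $\eta$, and this is true at both ends of the lane. There are finitely many of them, and their heights are distinct. So we may join corresponding exits by disjoint segments across the yard. This completes the routes. By construction, all passages of routes through a yard are pairwise disjoint, whether or not their gates are adjacent.

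\begin{lemma}\label{lem:disjoint}
The routes of the gates in a clique are simple and pairwise disjoint.
\end{lemma}

\begin{proof}
The inner arcs and lines are disjoint, and we have dealt with the yards. Suppose that a line $\ell(\eps,\eta)$ of $V$ exits or detours at radius $\rho$, along an axis of $U$. Suppose that a line $\ell(\eps',\eta')$ of $V'$, possibly the same line, reaches this axis at a radius $\rho'>\rho$ without having exited earlier. Here $V,V'$ are equal or adjacent. Since $w(\rho)<w(\rho')$, it suffices to show two things: if the first line detours, then the second detours or exits here; and if the first exits, then so does the second.

If the first line detours, then $d(V,U)\le\rho L_k$. By Lemma~\ref{lem:mono}, $d(V',U)\le\rho'L_k$, as required.

Suppose that the first line exits, and put $v=v_j$ for the collar $T_j$ in question. All exits occur within $1/(10v)$ of the radius $2+\omega$, so $\rho'$ is also within $1/(10v)$ of $2+\omega$. A line with $\eps'\ne\eps$ meets the axes over $J_\eps$ only at radii at least $9/(10v)$ away from $\omega+\Z$. Thus $\eps'=\eps$, the second line is on its third passage over $J_\eps$, and $\theta_\eps(\eta')<\theta_\eps(\eta)$. By Lemma~\ref{lem:mono}, the higher of the two crossings has an exit lane at least as high as that of the other. As $\theta_\eps$ is monotone, the exit angle of the second line is at most that of the first. So the second line exits here.
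\end{proof}

For finite $\sigma\subset\U_k$, let $\sigma^+\subset\U_{k+1}$ consist of the gates within distance $3L_k$ of a member of $\sigma$. The routes of $\sigma$ lie in $N_{k+1}(\sigma^+)$. If $\sigma$ is a clique, then so is $\sigma^+$, by the choice of $R_{k+1}$.

Define $\Phi_k:N_k\to N_{k+1}$ as follows. It equals $\iota$ on the collars. It maps each lane onto a thin strip around the corresponding route, taking the core into the route and the middle part into the yard of the marked crossing. Each gate has finitely many neighbors, and each lane meets finitely many routes. So we can take the strips thin enough to ensure the following.
\begin{enumerate}[label=(F\arabic*)]
\item On each $N_k(\sigma)$, the map $\Phi_k$ is homotopic in $\Delta$ to $\iota$, relative to the collars.
\item $\Phi_k$ maps $N_k(\sigma)$ into $N_{k+1}(\sigma^+)$, and is an embedding there if $\sigma$ is a clique.
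\item The image of $\Phi_k$ misses $Q'_{k+1}$. If $z$ lies in the middle part of a lane, then $\Phi_k(z)$ lies in a yard and $\Phi_k^{-1}(\Phi_k(z))=\{z\}$.
\end{enumerate}
Put $Q_0=Q_0'$ and $Q_{k+1}=Q'_{k+1}\cup\Phi_k(Q_k)$. Each lane contains finitely many points of $Q_k$, all in its middle part, and $\Phi_k^{-1}(Q_{k+1})=Q_k$.

\subsection{Passing to the limit}

Let $\Sigma_k=N_k(\{O_k\})$, which is a copy of $\Delta$. Since $\{O_k\}^+=\{O_{k+1}\}$, the map $\Phi_k$ embeds $\Sigma_k$ in $\Sigma_{k+1}$, fixing $\partial S^\circ$. By an Euler characteristic count, the complement is an annulus. So the direct limit of the $\Sigma_k$ is homeomorphic to $\Delta\setminus\partial_0$. We take it as our copy of $\Sigma$.

If the gates of $\sigma\subset\U_k$ lie in $B(o,r_k+t)$ with $t\ge1$, then those of $\sigma^+$ lie in $B(o,r_{k+1}+t-1)$. Hence the maps $\Phi_k,\Phi_{k+1},\dots$ eventually carry each $N_k(\sigma)$ into some $\Sigma_K$. They therefore define maps
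\[
\Psi_k:N_k\to\Sigma,\qquad \Psi_k=\Psi_{k+1}\circ\Phi_k .
\]
By (F2), $\Psi_k$ embeds $N_k(\sigma)$ for each clique $\sigma$. By (F3), a point in the middle part of a lane is the only preimage of its image under $\Psi_k$.

Put $Q=\bigcup_k\Psi_k(Q_k)$. Then $\Psi_k^{-1}(Q)=Q_k$. In particular, $Q$ is infinite and meets each $\Sigma_k$ in a finite set, so $(\Sigma,Q)$ is a pair as in Section~\ref{sec:spines}. We identify doors with their images in $\Sigma$. The doors of all levels are then pairwise disjoint arcs, each joining two distinct points of $Q$.

The gates of level $0$ are the singletons. In each lane of $\{x\}$ choose an arc that runs along the lane, crosses each door once and misses the posts. Extend these arcs along the axes to $\partial S^\circ$, and let $\Gamma^x$ be their image under $\Psi_0$. This is a spine in $\Sigma\setminus Q$.

\begin{proof}[Proof of Theorem~\ref{thm:spines}(1)]
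If $d(x,y)=1$, then $\{x\}$ and $\{y\}$ form a clique, so $\Gamma^x$ and $\Gamma^y$ are disjoint. By (F1), the composition $\Phi_{K-1}\circ\dots\circ\Phi_0$ is homotopic in $\Delta$ to $\iota^K$, relative to $\partial S^\circ$. The inclusion $\Sigma_K\subset\Delta$ is a homotopy equivalence. So corresponding edges of $\Gamma^x$ and $\Gamma^y$ are homotopic in $\Sigma$, with their endpoints staying in the intervals $J_\eps$. Together with two subintervals they form a null-homotopic simple closed curve, which bounds a disk. No other edge meets this disk. Replacing the edges one at a time gives $m$ slides.
\end{proof}

\subsection{Forcing initial segments}

Fix $x,y\in X$ and $N$. We consider only the finitely many gates obtained from $\{\{x\},\{y\}\}$ by applying $\sigma\mapsto\sigma^+$ at most $N$ times. Choose $K$ so that all their lanes map into $\Sigma_K$. Let $W$ be the interior of $\Sigma_K\setminus Q$, with a complete hyperbolic metric of finite area. A \emph{ray} is an essential, properly embedded, oriented arc in $W$ that starts at one of the cusps $\partial_1,\dots,\partial_b$.

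For each $j$, identify the universal cover of $W$ with the upper half-plane so that $\infty$ lies over the cusp $\partial_j$. Fix a level $k$. Each end of a lane on $T_j$ determines an \emph{approach path}: the image under $\Psi_k$ of the path from $\partial_j$ along the axis and core to the nearer door. Its lifts starting at $\infty$ are indexed by the lifts $a\in\R$ of the angle of the axis. The lift with index $a$ ends on a lift $D_k(a)$ of the door. Let $I_k(a)\subset\R$ be the closed interval between the endpoints of $D_k(a)$. A generator of the stabilizer of $\infty$ takes $I_k(a)$ to $I_k(a+1)$.

For fixed $j$ and $k$, these intervals are pairwise disjoint. Indeed, an approach path meets no door of level $k$ before its end, so the intervals are not nested. They do not overlap, since the doors are disjoint. They share no endpoints, since the endpoints of the doors are distinct punctures of $W$ and a non-trivial translation fixes no point of $\R$.

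\begin{definition}
A ray from $\partial_j$ \emph{enters} $V\in\U_k$ if one of its lifts from $\infty$ ends in an interval $I_k(a)$ belonging to a lane of $V$.
\end{definition}

Thus a ray enters at most one gate of each level. Each edge of $\Gamma^x$, with either orientation, enters $\{x\}$, because it crosses each door of its lane exactly once.

\begin{lemma}\label{lem:block}
Let $k<N$. Suppose that the ray $\alpha$ enters $V\in\U_k$, and that the ray $\beta$ is disjoint from or equal to $\alpha$. Then $\beta$ enters a gate $U\in\U_{k+1}$ with $d(V,U)\le3L_k$.
\end{lemma}

\begin{proof}
Let $\tilde\alpha$ be a lift of $\alpha$ from $\infty$ ending in an interval $I_k(a)$ of $V$. Let $\tilde p$ be the corresponding lift of the approach path $p$, ending on $D_k(a)$. The path $p$ is the image under $\Psi_{k+1}$ of a route of $V$, followed from one end as far as the yard of its marked crossing. Let $U_0\in\U_{k+1}$ be the gate containing $V$. Since $d(V,U_0)=0$, each line of $V$ detours at every axis of $U_0$ that it meets before exiting.

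\emph{Step 1: $\tilde p$ crosses each lift of a door of level $k+1$ at most once.} These lifts are disjoint and separate the plane. So it suffices to show that consecutive intersections occur on different lifts. There are three cases.

If $p$ passes through a yard between the two intersections, then the two doors are different. If it rounds a post, then the two lifts differ by a loop around one puncture, so they are distinct.

Otherwise $p$ passes through a collar, from an axis with real angle $\theta$ to one with real angle $\theta'$. It suffices to show that $\theta\ne\theta'$, for then either the doors are different or the lifts differ by a non-zero power of a boundary circle. If both axes are met on one line, this holds because the angle is strictly monotone along a line. If not, they are the innermost detours of two lines joined by an inner arc. Let $\theta_1<\theta_2$ be the initial angles of these lines. By (T3), an axis of $U_0$ lies strictly between $\theta_1$ and $\theta_2$. So the innermost detour of the first line has angle less than $\theta_2$, and that of the second has angle greater than $\theta_2$. This completes Step~1.

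The lift $D_k(a)$ is disjoint from all lifts of doors of level $k+1$. Hence each such lift crossed by $\tilde p$ separates $\infty$ from $D_k(a)$. It therefore has the initial point of $\tilde\alpha$ on one side, and the terminal point of $\tilde\alpha$ in the closure of the other.

\emph{Step 2: the lifts of $\alpha$ block all other directions.} Suppose that $\beta$ starts at $\partial_j$, and now use the half-plane model for $\partial_j$. By (T2), the path $p$ contains the redrawn version of a line in $T_j$, from radius $0$ to its exit. This line detours along one axis of $U_0$ at two angles $a_0$ and $a_0+1$. Let
\[
a_0<a_1<\dots<a_q=a_0+1
\]
be the angles of all its detours in this range. They belong to gates within distance $3L_k$ of $V$.

Between the detours at $a_i$ and $a_{i+1}$, the path $p$ passes directly from one door to the other through the collar. Apply the conclusion of Step~1 to these two intersections, and translate by deck transformations. We find that, for all $0\le i<q$ and $n\in\Z$, some lift of $\alpha$ has one endpoint in $I_{k+1}(a_i+n)$ and the other in $I_{k+1}(a_{i+1}+n)$.

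These intervals form a bi-infinite sequence tending to the two ends of $\R$. Let a lift of $\beta$ run from $\infty$ to $z\in\R$. If $z$ lies in none of the intervals, then it lies strictly between two that are consecutive in the sequence. The lift of $\beta$ then crosses a lift of $\alpha$, which is impossible. So $z\in I_{k+1}(a_i+n)$ for some $i$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spines}(2)]
Take a sequence of $N+1$ arcs in $\A$, from an edge of $\Gamma^x$ to an edge of $\Gamma^y$, with consecutive arcs disjoint or equal. The surface $W$ is the interior of a compact $\pi_1$-injective subsurface of $S^\circ$ that contains $\partial S^\circ$. Put the arcs in minimal position with each other and with the boundary of this subsurface. Orient each arc and keep its initial component in $W$. This gives rays $\alpha_0,\dots,\alpha_N$, with consecutive rays disjoint or equal. The first and last are the given edges.

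The ray $\alpha_0$ enters $V_0=\{x\}$. By Lemma~\ref{lem:block} and induction, $\alpha_k$ enters some $V_k\in\U_k$, with $d(V_k,V_{k+1})\le3L_k$. Also $\alpha_N$ enters $V_0'=\{y\}$. Applying the lemma with $\alpha=\beta=\alpha_N$ shows that $\alpha_N$ enters gates $V_k'\in\U_k$, with $d(V_k',V'_{k+1})\le3L_k$. A ray enters at most one gate of level $N$, so $V_N=V_N'$. Therefore
\[
d(x,y)\le2\sum_{k=0}^N(3L_k+2r_k),
\]
and this bound does not depend on $x$ or $y$.
\end{proof}

\section{Surfaces of finite positive genus}\label{sec:genus}

We now prove Theorem~\ref{thm:univ}(2). Since spaces of bounded geometry are countable, this also gives the remaining case of (1).

By Aharoni's theorem \cite{aharoni}, every separable metric space has a bi-Lipschitz embedding into $c_0$. Rounding coordinates reduces the problem to the set $X$ of finitely supported integer sequences $x=(x_i)_{i\ge1}$ with the $\ell^\infty$-metric, which is the metric of a connected graph. We record the coordinates by moving marked points along the leaves of a lamination. Moving marked points along leaves is an idea of Leininger--Schleimer \cite{ls}, who used it to find hyperbolic spaces in Teichm\"uller spaces.

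\subsection{Pushing along leaves}

Let $\hat S$ be a once-punctured finite-area hyperbolic surface with the genus of $S$. Let $\lambda\subset\hat S$ be a compact, minimal, filling geodesic lamination. Choose points $q_0,q_1,q_2,\dots$ on distinct leaves, with $q_i\to q_0$. As our copy of $\Sigma$ we take $\hat S$ with the following removed: the point $q_0$, and a cusp neighborhood and $b-1$ open disks whose closures are disjoint and miss $\lambda$. Put $Q=\{q_i:i\ge1\}$.

Let $\ell_i$ be the leaf through $q_i$, parametrized by arc length with $\ell_i(0)=q_i$. Choose a piecewise geodesic spine $\Gamma^*\subset\Sigma\setminus Q$ with its corners off $\lambda$. Choose $\tau>0$ so small that every leaf segment of length $\tau$ meets $\Gamma^*$ at most once. Avoiding countably many values of $\tau$, we may assume that no point $\ell_i(n\tau)$ with $n\in\Z$ lies on $\Gamma^*$.

For $x\in X$, let $h_x$ be a homeomorphism of $\hat S$ that pushes each $q_i$ along its leaf to $\ell_i(\tau x_i)$. We take it supported in thin disjoint disks in $\Sigma$ around the finitely many non-trivial leaf segments involved, each disk containing just one point of $Q$. Define $g_x$ by
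\[
g_x\Gamma=h_x^{-1}(\Gamma^*).
\]

Suppose that $\|x-y\|_\infty\le1$. Up to isotopy relative to $Q$, the map $h_y$ is $h_x$ followed by pushes along disjoint leaf segments of length at most $\tau$. Each segment crosses $\Gamma^*$ at most once, and a segment that misses $\Gamma^*$ does not change the spine. Sort the other segments into $2m$ classes by the edge crossed and the direction of crossing. The pushes in one class change one edge by disjoint fingers, all on the same side, so together they form a slide. By Lemma~\ref{lem:slide}, the map $x\mapsto g_x$ satisfies Definition~\ref{def:embedding}(i).

\subsection{Recovering a coordinate}

A \emph{chain} of length $N$ is a sequence $c_0,\dots,c_N$ of non-separating curves in which consecutive curves intersect at most once. Any two non-separating curves in $S$ are joined by a chain. Fix a non-separating curve $\gamma\subset\Delta$. In $\hat S$, all the curves $g_x\gamma$ are isotopic to one closed geodesic $\gamma^*$. The next lemma uses the limiting argument of Kobayashi and Luo; see \cite[\S4.3]{mm1}.

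\begin{lemma}\label{lem:transverse}
For each $N$ there is $C$ with the following property. If a closed geodesic $c\subset\hat S$ is joined to $\gamma^*$ by a chain of length $N$, then $c$ meets every leaf segment of $\lambda$ of length $C$, and meets $\lambda$ only at angles at least $1/C$.
\end{lemma}

\begin{proof}
Otherwise there are chains of geodesics $\gamma^*=c_0^n,\dots,c_N^n$ such that $c_N^n$ violates the conclusion for $C=n$. Pass to a subsequence so that each $c_l^n$ has a Hausdorff limit $\lambda_l$, which is a compact lamination.

Suppose that $\lambda_N$ crosses $\lambda$ transversely. By minimality, every leaf segment of some fixed length then meets $c_N^n$ for all large $n$. So the angle bound must fail, and $\lambda_N$ shares a leaf with $\lambda$. Then $\lambda_N\supset\lambda$, contradicting the transverse crossing. Hence $\lambda_N$ does not cross $\lambda$. As $\lambda$ is minimal and filling, it follows that $\lambda_N\supset\lambda$.

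Suppose that $\lambda_l\supset\lambda$. If $\lambda_{l-1}$ crossed $\lambda$, then $i(c_{l-1}^n,c_l^n)\to\infty$, because $\lambda$ has no isolated leaves. So $\lambda_{l-1}\supset\lambda$ as well. By induction $\gamma^*\supset\lambda$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}(2)]
It remains to check Definition~\ref{def:embedding}(ii). Let $A$ be bounded and suppose that $g_x^{-1}g_y\in A$. By Lemma~\ref{lem:crit}, some chain in $S$ joins $g_x\gamma$ to $g_y\gamma$, with length $N$ depending only on $A$. Fix $i$. We bound $|x_i-y_i|$ in terms of $N$ alone.

Take the union of $\Delta$ and the first $n\ge i$ pairs of pants from Section~\ref{sec:spines}, with $n$ so large that it contains $g_x\gamma$ and $g_y\gamma$. Its complementary branches in $S$ are planar and non-compact. So they embed in the corresponding disks and punctured disks of $\hat S\setminus\{q_i\}$. We obtain an embedding $S\to\hat S\setminus\{q_i\}$ fixing $g_x\gamma$ and $g_y\gamma$, and may regard the chain as lying in $\hat S\setminus\{q_i\}$.

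Fix a lift $\tilde\ell$ of $\ell_i$ to the universal cover of $\hat S$, and put $\tilde q=\tilde\ell(0)$. For a curve $c$ of the chain, consider those lifts of $c$ that separate the two ends of $\tilde\ell$. The \emph{time} of such a lift is the parameter at which the geodesic with the same endpoints crosses $\tilde\ell$. Call the lift \emph{ahead} if $\tilde q$ is on the same side of it as $\tilde\ell(-\infty)$, and \emph{behind} otherwise. The lifts are disjoint, so those behind precede those ahead. Let $t(c)$ be the time of the first lift that is ahead.

By Lemma~\ref{lem:transverse}, consecutive times for one curve differ by at most $C$. The angle bound gives $C'$, depending only on $N$, such that two of these geodesics have disjoint closures whenever their times differ by more than $C'$. This holds even when they come from different curves of the chain.

We claim that $|t(c)-t(c')|\le C+C'$ for consecutive curves $c,c'$. Suppose that $t(c')>t(c)+C+C'$. Let $\tilde c$ be the first lift of $c$ that is ahead, and let $\tilde c'$ be the last lift of $c'$ that is behind. The time of $\tilde c'$ exceeds that of $\tilde c$ by more than $C'$, so their endpoints are distinct and unlinked. Since $c$ and $c'$ cross at most once, they are in minimal position in $\hat S$. Hence $\tilde c$ and $\tilde c'$ are disjoint. The side of $\tilde c$ facing $\tilde\ell(-\infty)$ is then disjoint from the side of $\tilde c'$ facing $\tilde\ell(+\infty)$. Both sides contain $\tilde q$, a contradiction. The claim follows by symmetry.

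Finally, the lift of $h_x$ obtained by lifting the pushes takes $\tilde q$ to $\tilde\ell(\tau x_i)$. The curve $h_x(g_x\gamma)$ can be drawn next to a closed path in $\Gamma^*\cup\partial\Sigma$ that does not depend on $x$. Its lifts are therefore uniformly close to those of $\gamma^*$. Lemma~\ref{lem:transverse} for $\gamma^*$ now gives $|t(g_x\gamma)-\tau x_i|\le C''$, with $C''$ independent of $x$ and $i$. Thus
\[
\tau|x_i-y_i|\le 2C''+N(C+C')
\]
for every $i$, as required.
\end{proof}

\section{Asymptotic dimension}\label{sec:asdim}

As in \cite{kop,ks}, our lower bound comes from Theorem~\ref{thm:cube}. Without local boundedness there is no graph model for $G$. We instead lift a cube in $\partial\cc W$ to grids in the group whose steps lie in one finite set. The shifted grids in the proof are a device of Kolmogorov and Ostrand \cite{ostrand}.

\begin{proposition}\label{prop:grid}
Suppose that $[0,1]^d$ embeds in $\partial\cc W$. There is $K$ such that, for every $D$, there are $p$ and a map $f:\{0,\dots,p\}^d\to\PMap(W)$ satisfying:
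\begin{enumerate}
\item $d(f(z),f(z'))\le K$ whenever $\|z-z'\|_\infty\le1$;
\item $d_{\cc W}(\pi f(z),\pi f(z'))\ge D$ whenever $z$ and $z'$ lie on opposite faces.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi:[0,1]^d\to\partial\cc W$ be the embedding, and write $(\cdot\,|\,\cdot)$ for the Gromov product based at $\pi(1)$. By compactness, there is $C_0$ with $(\xi(z)|\xi(z'))\le C_0$ for all $z,z'$ on opposite faces. Fix $h$ with $2^h>d$ and put $n=3^h$. Let $t$ be large. Choose $\delta>0$ so that $(\xi(z)|\xi(z'))\ge t$ whenever $\|z-z'\|_\infty\le\delta$.

For $0\le j<n$, let the $j$-th grid be the standard tiling of $\R^d$ by cubes of side $\delta$, translated by $(j\delta/n)(1,\dots,1)$. For each cube $c$ meeting $[0,1]^d$, choose $a_c\in\PMap(W)$ with $(\pi a_c|\xi(z))\ge t$ for some $z\in c\cap[0,1]^d$. Choose also an edge path from $1$ to $a_c$ in the Cayley graph, and let $l_c$ be its length. For $z\in c\cap[0,1]^d$, let $f_j(z)$ be the vertex of this path with index
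\[
\big\lfloor\, l_c\cdot\min\{1,\ 3n\,d_\infty(z,\partial c)/\delta\}\,\big\rfloor .
\]
Then $d(f_j(z),f_j(z'))\le1$ whenever $z$ and $z'$ are sufficiently close. Moreover $f_j(z)=a_c$ unless some coordinate of $z$ is within $\delta/(3n)$ of a wall of the $j$-th grid. Each coordinate has this property for at most one $j$. So each $z$ has at most $d$ exceptional indices $j$.

Place $f_0(z),\dots,f_{n-1}(z)$ at the leaves of a complete ternary tree of height $h$. Label every other vertex by the centroid $\kappa$ of the labels of its three children, and let $f(z)$ be the label of the root. By Theorem~\ref{thm:centroid}, $d(f(z),f(z'))\le K$ for sufficiently close $z,z'$, where $K$ depends only on $W$ and $h$. Restricting $f$ to a fine enough lattice $\frac1p\{0,\dots,p\}^d$ gives (1).

By hyperbolicity and Theorem~\ref{thm:centroid}, there is $C_1$, depending only on $W$ and our fixed choices, with two properties. First, $(\pi a_c|\xi(z))\ge t-C_1$ for all $z\in c\cap[0,1]^d$. Second, if two of $\pi a,\pi a',\pi a''$ have Gromov product at least $u$ with $\xi(z)$, then $(\pi\kappa(a,a',a'')|\xi(z))\ge u-C_1$.

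Fix $z$. Call a vertex at height $l$ \emph{bad} if its label $a$ has $(\pi a|\xi(z))<t-(l+1)C_1$. A bad vertex other than a leaf has at least two bad children. At most $d<2^h$ leaves are bad, so the root is not bad. That is,
\[
(\pi f(z)|\xi(z))\ge t-(h+1)C_1 .
\]
For $z,z'$ on opposite faces, hyperbolicity and the bound $C_0$ now give $d_{\cc W}(\pi f(z),\pi f(z'))\ge2t-C_2$, with $C_2$ independent of $t$. Taking $t$ large gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asdim}]
Enlarge the non-displaceable subsurface to a connected essential subsurface $\Delta$ with $\chi(\Delta)\le-3$. Let $\mu$ be a finite set of non-peripheral curves filling $\Delta$. Given $d$, Theorem~\ref{thm:cube} provides a compact connected essential $W\supset\Delta$ such that $[0,1]^d$ embeds in $\partial\cc W$. We base the orbit map $\pi$ at a curve of $\mu$.

For $g\in G$, the subsurface $g\Delta$ cannot be isotoped off $W$. So the subsurface projection $\pi_W(g\mu)\subset\cc W$ is non-empty. Curves with bounded intersection number have boundedly close projections \cite{mm2}. By Lemma~\ref{lem:crit}, it follows that for every bounded $A'\subset G$,
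\begin{equation}\label{eq:proj}
\sup\big\{\operatorname{diam}\big(\pi_W(g\mu)\cup\pi_W(g'\mu)\big): g^{-1}g'\in A'\big\}<\infty .
\end{equation}

The group $\Map(W,\partial W)$ is a central extension of $\PMap(W)$ by the boundary twists. Each boundary component has a fractional Dehn twist coefficient. This is a homogeneous quasimorphism that increases by $1$ under the twist about that component and is unchanged by the other boundary twists \cite[\S4]{ik}. Lift each $a\in\PMap(W)$ to the element $\hat a$ whose coefficients all lie in $[0,1)$. The coefficients of $\hat a^{-1}\hat a'$ are then uniformly bounded. So, with $K$ as in Proposition~\ref{prop:grid}, the elements $\hat a^{-1}\hat a'$ with $d(a,a')\le K$ form a finite set. Extending by the identity, we regard each $\hat a$ as an element of $\PMap_c(S)\le G$, and this finite set as a subset $A\subset G$.

Suppose that $\asdim G<d$. Take the coloring and the bounded set $A'$ that Definition~\ref{def:asdim} provides for $A$. Choose $D$ greater than the supremum in \eqref{eq:proj}, and take $f$ from Proposition~\ref{prop:grid}. Pull the coloring back to the grid by $z\mapsto g_z=\widehat{f(z)}$. By Theorem~\ref{thm:hex}, there are $z,z'$ on opposite faces with $g_z^{-1}g_{z'}\in A'$. But $\pi f(z)\in\pi_W(g_z\mu)$ and $\pi f(z')\in\pi_W(g_{z'}\mu)$ are at distance at least $D$, contradicting the choice of $D$. Hence $\asdim G\ge d$ for every $d$.
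\end{proof}

\end{document}
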